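\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{A converse to Hilbert's inequality for nests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Hilbert's sixteenth problem asks which arrangements of ovals occur on
non-singular real plane curves of degree $d$. Bezout's theorem with an
auxiliary line shows that two nests contain together at most $d/2$ ovals. We
prove that this is the only restriction in three explicit ranges, and so solve
the problem in these ranges for all degrees. The first range is
$d \geq 27 \sum \sqrt{n_j}$, where $n_j$ is the number of ovals of height $j$
and the sum runs over the $j$ with $n_j \geq 4$. The second consists of all
arrangements with at most $d$ ovals; here $d$ cannot be replaced by $d+1$. The
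third consists of the arrangements with a deep nest and, asymptotically, up to a
quarter of the number of ovals allowed by Harnack's bound.
\end{abstract}

\section{Introduction}

The real part $\mathbb{R}A$ of a non-singular real plane curve $A$ of degree $d$
is a disjoint union of at most $(d-1)(d-2)/2+1$ circles in $\mathbb{R}P^2$
\cite{ha}. For odd $d$, one of them is one-sided. Each of the others bounds a
disc, and is called an {\em oval\/}. An oval is {\em empty\/} if it surrounds no
other oval. A {\em nest of depth $h$\/} is a sequence of $h$ ovals, each
surrounding the next. By a {\em scheme\/} we mean the isotopy type of a finite
set of disjoint ovals; it is determined by the inclusions between their discs. A
scheme is {\em realizable in degree $d$\/} if it is formed by the ovals of a
non-singular curve of degree $d$. The one-sided component is thus left out of
the notation.

The first part of Hilbert's sixteenth problem asks for the schemes realizable in
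a given degree. Gudkov found the answer for $d=6$ and Viro for $d=7$, see
\cite{gu}, \cite{vi}. For $d \geq 8$ the problem is open; see \cite{or1} for the
maximal curves of degree 8, and \cite{dk} for a survey. In arbitrary degree many
restrictions and many series of examples are known, but the two seldom meet.
Orevkov and Kharlamov \cite{ok} formalized the restrictions that follow from
Bezout's theorem, and showed that the logarithm of the number of realizable
schemes has order $d^2$. Curves with a {\em deep nest\/}, that is, a nest of
depth $[d/2]-1$, go back to Hilbert \cite{hi}. Restrictions on them are given in
\cite{or2}. The largest number of their ovals that can lie at depth $[d/2]-1$ is
between $d^2/4+O(d)$ and $3d^2/8+O(d)$, see \cite{dik}. These results count
schemes, prohibit some, or realize particular extremal ones. They give no
criterion for a prescribed scheme to occur in a prescribed degree.

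We give such a criterion in three ranges (Theorems 1--3). They include schemes
whose number of ovals is a fixed positive fraction of Harnack's bound, and
schemes with no room to spare in Bezout's theorem. This is not a solution of the
whole problem: in particular, maximal curves of large degree lie outside these
ranges.

The proof places all of the ovals along one auxiliary oval. At first this is a
conic, which can meet only $d$ ovals. We then merge the conic with the curves
that are to produce the long nests. It becomes a branch of an irreducible nodal
curve of high degree, and can carry quadratically many ovals at no cost in the
total degree. Two of the ingredients are classical: Hilbert's induction along an
ellipse \cite{hi}, and Wiman's perturbation of a double curve \cite{wi}. Besides
standard facts on compact Riemann surfaces, we use the following result
\cite{br}, see also \cite{gu}.

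\begin{description}
\item[Brusotti theorem:]
{\em Let $A$ be a real plane curve, possibly reducible, all of whose complex
singular points are ordinary nodes. For each real node, choose either to keep it
or to smooth it in one of the two possible ways. For each pair of conjugate
nodes, choose to keep it or to smooth it. Then some arbitrarily small real
perturbation of $A$, of the same degree, realizes these choices and has no other
singular point.\/}
\end{description}

The following remark will be used without comment. If a real form has no
singular zero in $\mathbb{R}P^2$, a small perturbation makes its curve
non-singular and puts it in general position with respect to any given curves.
Its real part only undergoes a small isotopy.

\section{Constructions}

\subsection{Definitions and results}

Let $S$ be a scheme. The {\em height\/} of an oval $O$ of $S$ is the largest
depth of a nest whose outermost oval is $O$. Let $n_j$ be the number of ovals of
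height $j$, so that $n_1$ counts the empty ovals. Ovals of equal height bound
disjoint discs, and each oval of height $j+1$ surrounds an oval of height $j$.
Hence $n_1 \geq n_2 \geq \dots$

\begin{definition}
We put
\[
w(S)=\sum_j \min(n_j,2), \qquad
\sigma(S)=\sum_{j:\; n_j \geq 4} \sqrt{n_j}.
\]
The scheme $S$ satisfies {\em Hilbert's inequality\/} in degree $d$ if
$2w(S) \leq d$.
\end{definition}

This inequality is necessary for realizability. Indeed, let $b$ be the largest
$j$ with $n_j \geq 2$. The ovals of height greater than $b$ form a nest. Choose
an oval of height $b$ inside all of them, and a second oval of height $b$.
Continue both inwards to nests of depth $b$. We obtain two nests that contain
$w(S)$ ovals together. (If $n_1 \leq 1$, then $S$ is a single nest of depth
$w(S)$.) A line through two points chosen in their innermost ovals cuts each of
these ovals twice, so $2w(S) \leq d$.

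\begin{theorem}
Let $S$ be a scheme and let $d \geq 27\,\sigma(S)$. Then $S$ is realizable in
degree $d$ if and only if $2w(S) \leq d$.
\end{theorem}

\begin{theorem}
A scheme $S$ with at most $d$ ovals is realizable in degree $d$ if and only if
$2w(S) \leq d$.
\end{theorem}

\begin{theorem}
Let $k \geq 3$. Add to a nest of depth $k-2$ at most $(k-2)^2/2+2$ empty ovals,
distributed in any way among the $k-1$ regions of its complement. The resulting
scheme is realizable in degrees $2k$ and $2k+1$.
\end{theorem}

Suppose that $S$ has $l$ ovals, and that $s$ of the numbers $n_j$ are at least
4. Then $\sigma(S) \leq \sqrt{sl}$, so Theorem 1 applies whenever
$729\,sl \leq d^2$. It also gives the least degree of an arbitrary scheme after
stabilization. Surrounding $S$ by $N$ nested ovals raises $w$ by $N$ and leaves
$\sigma$ unchanged. Hence the least degree of the new scheme is exactly
$2(w(S)+N)$ as soon as this number is at least $27\,\sigma(S)$.

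By Hilbert's inequality, a curve of degree $2k$ or $2k+1$ with a deep nest has
one of two forms. Either its ovals make up a nest of depth $k$, or they make up
a nest of depth $k-2$ with some empty ovals added. Theorem 3 says that there is
no further restriction below about a quarter of Harnack's bound. By the upper
bound of \cite{dik} quoted above, its range cannot be enlarged asymptotically by
a factor greater than 3.

The other hypotheses are sharp in the following sense. Let $d=4h$, and let $S$
consist of four nests of depth $h$ and one empty oval, all outside each other.
This scheme has $d+1$ ovals, and $2w(S)=d$. It is not realizable in degree $d$,
since a conic through five points chosen in the five empty ovals would cut the
curve in at least $2d+2$ points. Thus Theorem 2 fails for $d+1$ ovals. Taking
$h$ large, we see that Theorem 1 fails, whatever the constant, if the sum
$\sigma$ is restricted to $n_j \geq 5$. Finally, Harnack's bound shows that the
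square root cannot be replaced by a smaller power. We have not tried to optimize
the constant 27.

\subsection{Lemmas}

The first lemma produces sections with prescribed signs. It rests on the
familiar device of writing a real line bundle as the product of a complex line
bundle and its conjugate; see \cite{vn}, \cite{sc} for related statements.

\begin{lemma}
Let $X$ be a smooth connected projective real curve of genus $g$ with real
points, and let $M$ be a real line bundle on $X$ with $\deg M \geq 2g$. Let $h$
be a continuous real section of $M$ over $\mathbb{R}X$ without zeros. Then $M$
has a real holomorphic section $\tau$ such that $\tau/h>0$ on $\mathbb{R}X$.
\end{lemma}

{\em Proof:\/}
Choose finitely many real meromorphic sections of $M$ with no real pole and no
common real zero. Write $h$ as a combination of them with continuous
coefficients. By the Stone--Weierstrass theorem, the coefficients can be
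approximated by real rational functions without real poles. This gives a real
meromorphic section $\tau_0$, with neither zeros nor poles on $\mathbb{R}X$,
such that $\tau_0/h>0$. Its divisor can be written
\[
(\tau_0)=E+\overline{E}+E_1+\overline{E}_1,
\]
where $\deg E=g$, $E_1 \geq 0$, and $E$, $E_1$ contain no real point.

Fix $x \in \mathbb{R}X$. By Jacobi's inversion theorem, the holomorphic map
\[
X^g \times X^g \to \mathrm{Pic}^{g-1}X, \qquad
(p,p') \mapsto E-x+\sum_{i=1}^g (p_i-p'_i)
\]
is onto. The effective classes form the theta divisor, so their preimage is a
proper analytic subset. Such a subset contains no open piece of the submanifold
$\{p'=\bar p\}$, which is totally real of maximal dimension. Hence there are
non-real points $p_i$ such that $E'=E+\sum(p_i-\bar p_i)$ satisfies
$H^0(E'-x)=0$. (For $g=0$, take $E'=E$.) Notice that
$E'+\overline{E'}=E+\overline{E}$.

As $\deg E'=g$, there is a non-zero meromorphic function $\psi$ with
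$(\psi)+E' \geq 0$. It has no real pole, and $\psi(x) \neq 0$. Put
$\psi^*(z)=\overline{\psi(\bar z)}$. The section $\tau_x=\tau_0\psi\psi^*$ is
real and holomorphic, and it equals $\tau_0|\psi|^2$ on $\mathbb{R}X$. So
$\tau_x/h$ is non-negative, and it is positive near $x$. By compactness, a
finite sum of sections $\tau_x$ has the required property. $\Box$

\begin{definition}
A {\em core\/} is an irreducible real plane curve $\Gamma$ of even degree with
$\mathbb{R}\Gamma=C \cup K \subset \mathbb{R}^2$, where $C$ is a smooth oval,
called the {\em carrier\/}, and $K$ is a possibly empty union of disjoint smooth
ovals. We require that the points of $C \cap K$ be ordinary nodes, and that
$\Gamma$ have no other complex singular point.
\end{definition}

The unit circle $Q$ is a core with $K=\emptyset$.

\begin{lemma}
Let $\Gamma$ be a core of degree $q$ with $\delta$ nodes. Let $I_1,\dots,I_n$ be
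disjoint closed arcs of $C \setminus K$, where
\[
n \leq \frac{q^2+3q-2}{2}-\delta,
\]
and put $Y=K \cup I_1 \cup \dots \cup I_n$. Then there is a non-singular curve
$A$ of degree $2q$ whose real part is the boundary of an arbitrarily small
closed neighbourhood $W$ of $Y$, with the following properties.

(1) $W$ is a disjoint union of annuli, one along each oval of $K$, and of $n$
discs. The $i$-th disc meets $C$ in an arc slightly larger than $I_i$. The curve
$\mathbb{R}A$ is transversal to $C$.

(2) Let finitely many smooth ovals be given, which are transversal to
$\mathbb{R}\Gamma$ and avoid the nodes and the ends of the arcs. One can choose
$A$ so that each such oval $O$ meets $\mathbb{R}A$ transversally in two points
near each point of $O \cap Y$, one on either side of $\mathbb{R}\Gamma$, and
nowhere else.
\end{lemma}

{\em Proof:\/}
The normalization $X$ of $\Gamma$ has genus $g=(q-1)(q-2)/2-\delta$, and
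$\mathbb{R}X$ is the disjoint union of $C$ and $K$. Let $Z$ be the divisor of
the $2n$ ends of the arcs, and $N$ that of the $2\delta$ preimages of the nodes.
The real line bundle $M=\mathcal{O}_X(2q)(-Z-2N)$ has degree $2q^2-2n-4\delta$.
Our hypothesis on $n$ says exactly that this is at least $2g$.

Take a smooth function $h$ on $\mathbb{R}X$ with simple zeros at $Z$ and double
zeros at $N$, which is positive on $K \setminus N$ and inside the arcs, and
negative at all remaining points. Since $\mathcal{O}(2q)$ is trivialized over
$\mathbb{R}^2$, we may regard $h$ as a section of $M$ over $\mathbb{R}X$ without
zeros. Lemma 1 gives a real holomorphic section of $\mathcal{O}_X(2q)$ with the
same real zeros, multiplicities and signs as $h$. It vanishes on $N$, so it
descends to $\Gamma$. As $H^1(\mathbb{P}^2,\mathcal{O}(q))=0$, it is the
restriction of a real polynomial $G_0$ of degree at most $2q$.

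Let $G=G_0+\eta$, where $\eta>0$ is a small constant. The set
$Y'=\mathbb{R}\Gamma \cap \{G \geq 0\}$ consists of $K$, of the arcs $I_i$
slightly enlarged, and of a short arc of $C$ through each node. The restriction
of $G$ to $\mathbb{R}\Gamma$ vanishes only at the ends of these arcs, and these
zeros are simple.

Let $f=0$ be the equation of $\Gamma$, and put $W=\{f^2 \leq \varepsilon G\}$
with $\varepsilon>0$ small. As $\varepsilon \to 0$, this set shrinks to $Y'$. It
has the following local forms, in coordinates independent of $\varepsilon$.
\begin{itemize}
\item Near a smooth point of $\Gamma$ where $G>0$, take $y=f/\sqrt{G}$ as one
coordinate. Then $W$ is the strip $|y| \leq \sqrt{\varepsilon}$.
\item Near a node, the Morse lemma gives $f/\sqrt{G}=xy$. Then $W$ is the cross
$|xy| \leq \sqrt{\varepsilon}$.
\item Near an end of an arc, take $x=G$, $y=f$. Then $W$ is the region
$y^2 \leq \varepsilon x$.
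\end{itemize}
So $W$ is a thickening of the graph $Y'$, and $f^2-\varepsilon G$ has no real
singular zero. Each component of $Y'$ is either an arc, or an oval with some
short arcs attached. Its thickening is a disc or an annulus respectively. We
also have $W \cap \mathbb{R}\Gamma=Y'$. This proves (1), and (2) follows from
the first local form. $\Box$

\medskip

We shall describe ovals by the arcs that they cut on the carrier. Two arcs
{\em overlap\/} if they meet and neither contains the other.

\begin{definition}
A {\em plan\/} is a finite family of closed arcs with pairwise distinct ends,
lying in an open half of $Q$, and distributed into a sequence of groups
\[
\mathcal{A}_1,\dots,\mathcal{A}_t,\ \mathcal{B}_s,\dots,\mathcal{B}_1 .
\]
The arcs of one group are disjoint. Each $\mathcal{A}_i$ has a {\em degree\/}
$e_i \in \{2,4\}$ and a {\em multiplicity\/} $\mu_i$, which is 1 or one of the
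even numbers $2,4,\dots,2s$. The arcs of $\mathcal{A}_i$ have multiplicity
$\mu_i$, and those of $\mathcal{B}_j$ have multiplicity 1. We require:
\begin{itemize}
\item[(a)] the groups of degree 2 have at most one arc each, and they precede
the groups of degree 4, which have at most three arcs each;
\item[(b)] no arc contains an arc of an earlier group;
\item[(c)] two arcs of even multiplicity do not overlap, and an arc of a group
$\mathcal{B}_j$ overlaps no other arc;
\item[(d)] $\mathcal{B}_j$ has at most $q_j^2/2+2$ arcs, where
$q_j=2+\sum_{i:\;\mu_i \geq 2j} e_i$.
\end{itemize}
The {\em degree\/} of the plan is $\sum_i \mu_ie_i+4s$.
\end{definition}

Suppose that two ovals are attached to distinct arcs. We say that they are
{\em in correct position\/} if the following holds. When the arcs are disjoint,
so are the discs of the ovals. When one arc contains the other, its oval
surrounds the other oval. When the arcs overlap, the ovals meet transversally in
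exactly two points.

\begin{lemma}
For each plan, there is a real nodal curve of the same degree whose real part is
a union of smooth ovals in $\mathbb{R}^2$, as follows. To each arc of
multiplicity $\mu$ is attached a nest of depth $\mu$, and there are no other
ovals. Ovals attached to distinct arcs are in correct position. The real nodes
are the intersection points of these ovals.
\end{lemma}

{\em Proof:\/}
We first construct, for each $i$, a non-singular curve $K_i$ of degree $e_i$
with one oval for each arc of $\mathcal{A}_i$. This oval is to be transversal to
$Q$, and its disc is to cut out the given arc. Small displacements of the ends
of the arcs are harmless, and we make them without changing notation.

If $e_i=2$, take the circle orthogonal to $Q$ at the ends of the arc, or a conic
without real points if the group has no arc. These circles are in correct
position. For the groups with $e_i=4$, taken in order, apply Lemma 2 to the core
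$Q$; it allows up to four arcs. By (b), a new arc lies outside the disc of an
earlier oval, or lies inside it, or crosses that oval exactly once. So the new
ovals are in correct position with respect to the earlier ones, provided that
they are thin enough. We may assume that no three ovals pass through one point.

Next we construct cores $\Gamma_j$ of degree $q_j$ and curves $A_j$ of degree
$2q_j$, for $j=s,\dots,1$, starting from $\Gamma_{s+1}=Q$. To obtain $\Gamma_j$,
adjoin to $\Gamma_{j+1}$ the curves $K_i$ with $\mu_i=2j$, one at a time, in the
following way.

By (c), $\mathbb{R}K_i$ meets the current core only on the carrier. By (a), it
does so in at most $3e_i/2$ points. We may assume that the union of the two
curves is nodal. They meet in at least $2e_i$ complex points, so some of these
points are not real. Use Brusotti's theorem to smooth all non-real nodes and to
keep the real ones. We have smoothed at least one node joining the two
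irreducible curves, so the result is irreducible. It is therefore a core.

The carrier and the ovals constructed so far are transversal, with no triple
points. If the perturbation is small enough, their union only undergoes a small
ambient isotopy. We carry the arcs along with this isotopy, and keep the names
of the arcs and of the ovals.

The core $\Gamma_j$ has degree $q_j$ and at most $3(q_j-2)/2$ nodes. Hence Lemma
2 allows
\[
\frac{q_j^2+3q_j-2}{2}-\frac{3(q_j-2)}{2}=\frac{q_j^2}{2}+2
\]
arcs. By (b) and (c), the arcs of $\mathcal{B}_j$ meet none of the ovals
constructed so far. So by (d) we can apply Lemma 2 to them. Let $A_j$ be the
resulting curve. It has one oval around each arc of $\mathcal{B}_j$. It also has
two ovals bounding an annulus along each oval $O$ of each $K_i$ with
$\mu_i \geq 2j$.

We take the neighbourhood $W$ so small that three conditions hold. First, the
new discs meet no earlier oval. Second, the annulus along $O$ lies in the
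interior of all previous annuli along $O$. Third, this annulus avoids all ovals
and all arcs that are disjoint from $O$. An oval crossing $O$ belongs to a curve
$K_i$ with $\mu_i=1$, and it crosses $O$ twice. By Lemma 2 (2), we may assume
that it crosses each boundary oval of the annulus exactly twice. Thus all new
ovals are in correct position.

Finally, take the union of $A_1,\dots,A_s$ and of the $K_i$ with $\mu_i=1$, in
general position. An oval of a curve $K_i$ with $\mu_i=2j$ has been replaced by
the $2j$ nested boundary ovals of the annuli given by $A_j,\dots,A_1$. The
degree of the union is
\[
\sum_{\mu_i=1}e_i+\sum_{j=1}^s 2q_j=\sum_i \mu_ie_i+4s. \qquad \Box
\]

The nests attached to multiple arcs have no ovals between their members. The
next lemma will let us reach the missing levels, by making such nests cross
other ones.

\begin{lemma}
Consider two nests in $\mathbb{R}^2$, of depths $v$ and $u$, such that each oval
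of the first meets each oval of the second transversally in exactly two points.
Let $\varphi(x)$ be the number of their closed discs that contain $x$. Then the
crossings can be smoothed so as to give a nest of depth $u+v$, in which a point
$x$ away from the ovals is surrounded by exactly $\varphi(x)$ ovals.
\end{lemma}

{\em Proof:\/}
Let $D_1 \supset \dots \supset D_v$ and $D'_1 \supset \dots \supset D'_u$ be the
discs, and put $D_0=D'_0=\mathbb{R}^2$. For $(i,j) \neq (0,0)$, the set
$P_{i,j}=D_i \cap D'_j$ is a disc. For $1 \leq c \leq u+v$ we have
\[
\{\varphi \geq c\}=\bigcup_{i+j=c}P_{i,j}.
\]
Order the terms by increasing $i$. Each term $P_{i,j}$ after the first meets the
union of the preceding ones in the disc $P_{i,j+1}$. Hence $\{\varphi \geq c\}$
is contractible. Near a crossing it consists of 0, 1, 3 or 4 quadrants. So it is
a compact surface with corners, and therefore a disc.

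These $u+v$ discs decrease as $c$ grows. Their boundaries cover the given ovals,
and touch one another only at the crossings. At each crossing, choose the
smoothing that separates the two boundaries. $\Box$

\medskip

The last lemma is needed only for Theorem 2.

\begin{lemma}
Let $A$ be a non-singular curve of degree $m \geq 0$ whose real part meets $Q$
transversally in $2l$ points. Let $I_1,\dots,I_n$ be disjoint closed arcs of
$Q \setminus \mathbb{R}A$, with $l+n \leq m+4$. Then there is a non-singular
curve of degree $m+4$ whose real part consists of a small deformation of
$\mathbb{R}A$ and of a thin oval around each $I_i$. It meets $Q$ transversally
in $2(l+n)$ real points, close to the given points and to the ends of the arcs.
\end{lemma}

{\em Proof:\/}
Let $F=0$ and $f=0$ be the equations of $A$ and $Q$. Let $G$ be the product of
the equations of $l+n$ chords joining in pairs the $2l$ given points and the
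$2n$ ends. On $Q$, the quotient $G/F$ is a smooth function. Its zeros are simple
and are the ends of the arcs. Choose the sign of $G$ so that $G/F$ is negative
exactly inside the arcs. Consider
\[
F'=Ff^2+\varepsilon G,
\]
homogenized to degree $m+4$, with $\varepsilon>0$ small. Away from $Q$, its real
zero set is a small deformation of $\mathbb{R}A$. Away from $\mathbb{R}A$, it is
given by $f^2=-\varepsilon G/F$. As in Lemma 2, this gives a thin oval around
each arc and nothing else.

Near a point of $\mathbb{R}A \cap Q$, take the coordinates $x=F$, $y=f$. Then
$\partial G/\partial x>0$ at the origin. So $F'=xy^2+\varepsilon G$ has positive
derivative in $x$ on a small fixed rectangle. For small $\varepsilon$, it is
negative on the left side of the rectangle and positive on the right side. Hence
its zero set there is a single smooth graph over the $y$-axis. $\Box$

\subsection{Proof of Theorems 1, 2 and 3}

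We have seen that Hilbert's inequality is necessary, so only the constructions
remain. Any scheme can be represented by arcs with distinct ends in an open half
of $Q$. One takes an arc for each oval, two arcs being nested or disjoint
according as the corresponding discs are.

In Theorems 1 and 3, we shall construct a curve of degree $2k$ whose real part
lies in $\mathbb{R}^2$. Adding a line that misses this real part, and
perturbing, gives the same scheme in degree $2k+1$.

\medskip

{\em Proof of Theorem 1:\/}
Put $k=[d/2]$, and assume that $w(S) \leq k$. Let $s$ be the number of $j$ with
$n_j \geq 4$. For $e=1,2,3$, let $m_e$ be the number of $j$ with $n_j=e$. Put
$m_0=k-w(S)$. Then
\begin{equation}
k=m_0+m_1+2m_2+2m_3+2s.
\end{equation}

Represent $S$ by arcs, and form the following groups. First come $m_0$ groups of
degree 2 without arcs. Then, for each $j>s$ with $n_j>0$, in decreasing order,
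comes the group of the arcs of height $j$. It has degree 2 if $n_j=1$, and
degree 4 otherwise. All of these groups have multiplicity 1. For $j \leq s$, let
$\mathcal{B}_j$ consist of the arcs of height $j$. Conditions (a), (b), (c)
hold, and the degree is $2k$ by (1). We shall modify these data so that (d)
holds as well.

For $j \leq s$, let $r_j$ be the least integer $r \geq 0$ such that
\[
n_j \leq \frac{(4r+2)^2}{2}+2=8r^2+8r+4,
\]
and let $R=r_1+\dots+r_s$. It suffices to achieve $q_j=4r_j+2$. If $R=0$, this
holds already. Lemma 3 then gives a curve with scheme $S$ and no real nodes, and
we smooth the non-real ones. From now on, let $R>0$.

We claim that $(28r_j+2)^2 \leq 180\,n_j$. This is clear for $r_j=0$. For
$r=r_j \geq 1$, minimality gives $n_j \geq 8r^2-8r+5$, and
\[
180(8r^2-8r+5)-(28r+2)^2=16(r-1)(41r-56) \geq 0.
\]
Since $\sqrt{180}<27/2$, summation gives
$28R+2s \leq 27\sigma(S)/2 \leq d/2$. Hence $28R+2s \leq k$. By (1), at least
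one of the following inequalities holds:
\[
m_0 \geq 4R, \qquad m_1 \geq 8R, \qquad m_2 \geq 4R, \qquad m_3 \geq 4R.
\]
Fix an index $e \in \{0,1,2,3\}$ for which the inequality on $m_e$ holds.

We have $r_1 \geq \dots \geq r_s$. For $1 \leq i \leq r_1$, let $s_i$ be the
number of $j$ with $r_j \geq i$. Then $\sum s_i=R$, and exactly $r_j$ of the
$s_i$ are at least $j$. Let $\nu_1,\dots,\nu_p$ be the list of the numbers
$2s_i$, each taken twice if $e \leq 1$ and once if $e \geq 2$. Its sum $u$ is
$4R$ if $e \leq 1$, and $2R$ if $e \geq 2$.

We are going to replace $u$ of the groups counted by $m_e$ with $p$ groups of
the same degree and of multiplicities $\nu_1,\dots,\nu_p$. This does not change
the total degree, and it gives $q_j=4r_j+2$ for all $j$. It remains to choose
the arcs.

{\em Case 1:\/} $e=0$. The new groups, like the old ones, have no arcs. We
obtain a plan without overlapping arcs, and Lemma 3 gives the scheme $S$.

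{\em Case 2:\/} $e \geq 1$. Put $m=m_e$ and $v=m-u$, so that $v \geq u$. The
heights $j$ with $n_j=e$ are consecutive. The ovals of these heights form $e$
nests of depth $m$, lying outside each other. Let $O_1,\dots,O_m$ be one of
them, numbered from the outside. For $c<m$, let $T_c$ be the set of ovals of $S$
lying in the open annulus between $O_c$ and $O_{c+1}$. Let $T_m$ be the set of
ovals inside $O_m$. All ovals of the sets $T_c$ have smaller height than $O_m$,
so they belong to later groups.

Remove the arcs of $O_1,\dots,O_m$. Inside the former arc of $O_1$, choose
points in the order
\begin{equation}
a_1,\dots,a_v,\quad a'_1,\dots,a'_p,\quad b_v,\dots,b_1,\quad b'_p,\dots,b'_1 .
\end{equation}
Give the arcs $I_i=[a_i,b_i]$ multiplicity 1, and the arcs $I'_i=[a'_i,b'_i]$
multiplicity $\nu_i$. Each of the two families is nested, and each arc of one
overlaps each arc of the other.

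On each gap between consecutive points of (2), count with multiplicities the
arcs $I_i$, $I'_i$ containing it. The gaps following $a_1,\dots,a_v$ have counts
$1,\dots,v$. The gap preceding $b_v$ has count $u+v$. The gaps following
$b_v,\dots,b_1$ have counts $u+v-1,\dots,u$. Since $v \geq u$, every
$c \in \{1,\dots,m\}$ occurs. Move the arcs of $T_c$, keeping their mutual
inclusions, into a gap with count $c$.

Do this for each of the $e$ nests. Replace the $m$ old groups by $v$ groups, the
$i$-th of which consists of the $e$ arcs $I_i$, followed by $p$ groups, the
$i$-th of which consists of the $e$ arcs $I'_i$. No arc contains an arc of an
earlier group. The only overlaps are between an arc $I_i$ and an arc $I'_{i'}$
coming from the same nest. Conditions (a)--(d) therefore hold, and we have a
plan of degree $2k$.

Apply Lemma 3. In place of each nest $O_1,\dots,O_m$ we get two crossing nests
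of depths $v$ and $u$, as in Lemma 4. There are no other real nodes. The ovals
corresponding to $T_c$ lie in exactly $c$ of the $u+v$ discs. Each remaining
oval surrounds all of these discs if the corresponding oval of $S$ surrounds
$O_1$; otherwise its disc is disjoint from them. By Brusotti's theorem, we can
smooth the real nodes as in Lemma 4, and smooth the non-real nodes too. Each
pair of crossing nests becomes a nest of depth $m$, with the ovals of $T_c$
surrounded by exactly $c$ of its members. The resulting non-singular curve has
degree $2k$ and scheme $S$. $\Box$

\medskip

{\em Proof of Theorem 2:\/}
Let $b$ be the number of $j$ with $n_j \geq 2$, and $t$ the number of $j$ with
$n_j=1$. By hypothesis, $2w(S)=2t+4b \leq d$. Put $l_j=\sum_{i \geq j}n_i$. The
sequence $l_j+4(j-1)$ has non-decreasing increments $4-n_j$, so it is convex.
Its values at $j=1$ and $j=b+1$ are $l_1 \leq d$ and $t+4b \leq d$. Hence
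\begin{equation}
l_j \leq d-4(j-1), \qquad 1 \leq j \leq b+1.
\end{equation}

Represent $S$ by arcs. Take the $t$ circles orthogonal to $Q$ at the ends of the
arcs of height greater than $b$. Add conics without real points, and a distant
line if $d$ is odd, so as to reach degree $d-4b$. Perturb the union to a
non-singular curve.

Now apply Lemma 5 to the arcs of height $j$, for $j=b,\dots,1$ in turn. Before
step $j$, the curve has degree $d-4j$ and meets $Q$ in $2l_{j+1}$ real points.
None of these points lies on an arc of height $j$. The numerical hypothesis of
Lemma 5 is (3). Each new oval lies inside exactly those earlier ovals whose arcs
contain its arc. So the last curve has degree $d$ and scheme $S$. $\Box$

\medskip

{\em Proof of Theorem 3:\/}
Put $m=k-2$ and $\rho=[(m-1)/2]$. Take nested arcs $[a_i,b_i]$, $i=1,\dots,p$,
of total multiplicity $m-1$, as follows. The first $\rho$ have multiplicity 2.
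If $m$ is even, there is one more, of multiplicity 1. Add an arc $[a',b']$ of
multiplicity 1, the ends being in the order
\[
a_1,\dots,a_p,\quad a',\quad b_p,\dots,b_1,\quad b'.
\]
Let each of these arcs, in the order listed, form a group of degree 2.

Count as before the arcs that contain a given gap. To the left of $a'$ we find
the counts $0,2,\dots,2\rho$. To the right of $a'$ we find $m$ and
$2\rho+1,\dots,3,1$. Since $2\rho+1 \geq m-1$, all of $0,1,\dots,m$ occur. For
each added oval that is to be surrounded by $c$ ovals of the nest, choose a
small arc in a gap with count $c$. Take these arcs disjoint, and let them form
the group $\mathcal{B}_1$, with $s=1$.

We have $q_1=2\rho+2 \geq k-2$, so (d) holds by hypothesis. Conditions (a), (b),
(c) are clear. We have thus obtained a plan of degree $2m+4=2k$. Lemmas 3 and 4
and Brusotti's theorem give a non-singular curve of degree $2k$ with the
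required scheme. $\Box$

\end{document}
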